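\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LX}{\mathcal{L}_X}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hC}{\widehat{\C}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\oPi}{\overline{\Pi}}
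\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{\bf Nonparametric Instrumental Kernel Regression:\\
A Short Proof of the Error Bound\\ Under General Link Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baquet and Van Bever recently bounded the error of kernel instrumental variable regression for
Hilbert-valued outcomes, under general link conditions and without assuming identification or a
well-specified model. We give a short proof of their theorem. The second stage is treated as a
linear inverse problem whose operator is known up to the first-stage error, and the estimator is
compared directly with one deterministic approximation of the target. The link condition is brought
to bear through a one-line scalar inequality. Beyond basic spectral theory, the proof quotes only
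two standard Bernstein inequalities. It also gives a stronger result. The filter need not be operator
Lipschitz, so spectral cut-off is allowed, and the squared first-stage error is divided by the
regularisation parameter rather than by its square.
\end{abstract}

\section{Introduction}
Suppose that an outcome $Y$, with values in a separable Hilbert space $\Y$, depends on an endogenous
regressor $X$, and that an instrument $Z$ is available:
\begin{equation}\label{eq:model}
  Y=F_0(X)+U,\qquad \E[U\mid Z]=0 .
\end{equation}
Estimating $F_0$ amounts to inverting the conditional expectation operator
$T:F\mapsto\E[F(X)\mid Z]$, which is an ill-posed problem \cite{NP03,DFFR11}. This operator has to be
learnt from data, it may have a kernel, and the equation $TF=\E[Y\mid Z]$ may have no solution in the
space where the estimator lives. Theorem~1 of Baquet and Van Bever \cite{BV26} bounds the error of a
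two-stage kernel estimator in the presence of all three difficulties. Our aim is to prove that theorem
by simple means.

\paragraph{Kernel IV regression.}
The estimator is due to Singh, Sahani and Gretton \cite{SSG19}. Meunier, Li, Christensen and Gretton
\cite{MLCG24} obtained minimax $L_2$ rates for it without identification, for scalar outcomes, a
polynomial link condition, a well-specified model and a Tikhonov second stage. These four restrictions
are lifted in \cite{BV26}, which contains the only earlier proof of the general result that we know.
That proof follows \cite{MLCG24} in passing through two intermediate objects: the regularised
population solution, and an oracle estimator that knows the first stage exactly. The first requires a
convergence theory for non-injective operators in Hilbert scales. The second requires comparing the
values of the filter at two different random operators, for which an operator Lipschitz condition is
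imposed.

\paragraph{Regularisation theory.}
Several of our ingredients are classical. Hilbert scales and link conditions are studied in
\cite{Nat84,NPT05}. The identity that splits the error of a spectral method into an empirical residual
and a propagated data error is standard in learning theory \cite{BPR07}. Auxiliary elements for targets
outside the hypothesis space appear in \cite{HM18,RM23}. Rastogi and Math\'e \cite{RM23} combine these
two devices for a known injective operator. They also derive, from Heinz's inequality, an analogue of
our Proposition~\ref{prop:link}(i). Moving the error in an operator to the right-hand side is familiar
from inverse problems with noisy operators; see for instance \cite{Tau08}. From \cite{BV26} we take the
definition of the target, the projected truncation that approximates it in the misspecified case, and
the way of estimating the effective dimension. We prove what we need about each of these.

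\paragraph{Contributions.}
Our proof uses neither intermediate object. It rests on three observations.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item The first-stage error can be counted as an error in the data. The filter is then evaluated at one
operator only.
\item If $\psi$ is the link function and $\psi(t)=\lambda$, then
$u^\rho\le t^\rho(1+\psi(u)/\lambda)$ for every relevant exponent $\rho$. This inequality converts
regularised prediction norms into interpolation norms. Its adjoint form captures any additional
smoothness of the target.
\item The unidentified component of the estimator factors through the first-stage error, so it is
small by inspection.
\end{enumerate}
The outcome is Theorem~\ref{th:main}, which has weaker hypotheses and a smaller bound than
\cite[Theorem~1]{BV26}. The latter is recovered in full as Corollary~\ref{cor:BV}.

\paragraph{Organisation of the paper.}
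Sections~\ref{sec:not} and~\ref{sec:model} fix the notation and describe the estimator.
Section~\ref{sec:perturbed} rewrites it with sampling operators, and Section~\ref{sec:target} defines
its target. The results are stated in Section~\ref{sec:rates} and discussed in
Section~\ref{sec:concl}. Appendix~\ref{app:proofs} contains the proofs and ends with the concentration
inequalities that they use.

\section{Notations}\label{sec:not}
All Hilbert spaces are real and separable. We write $\norm{\cdot}_{\HS}$ for the Hilbert--Schmidt norm
and $\preceq$ for the order on self-adjoint operators. The tensor $u\otimes v$ is identified with the
operator $\langle\cdot,u\rangle v$, and $(x)_-:=\min\{0,x\}$.

Once an orthonormal basis of $\Y$ is fixed, an element of $\mathbb H\otimes\Y$ is a square-summable
sequence in $\mathbb H$. An operator on $\mathbb H$ acts on such sequences term by term. This does not
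change its operator norm, and we keep the same symbol for it. Likewise, an inequality between sums of
squared Hilbert norms passes from $\mathbb H$ to $\mathbb H\otimes\Y$ by summation. Traces and
Hilbert--Schmidt norms always refer to the original operator, not to its extension.

The spaces $L_2(X)$ and $L_2(Z)$ are taken with respect to the laws of $X$ and $Z$, and
$L_2(X,\Y)=L_2(X)\otimes\Y$. For Hilbert-valued functions, $\norm{\cdot}_{L_2}$ and
$\norm{\cdot}_\infty$ are the Bochner norm and the essential supremum. The symbol $\lesssim$ hides a
constant that does not depend on the samples, on their sizes $n$ and $m$, or on the parameters
$\lambda$ and $\tau$ introduced below.

\section{Model Description}\label{sec:model}
We work under \eqref{eq:model} with $F_0\in L_2(X,\Y)$ and $\E\norm{Y}^2<\infty$. The variables $X$ and
$Z$ take values in second countable locally compact Hausdorff spaces. A \emph{solution} is any
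$F\in L_2(X,\Y)$ with $TF=\E[Y\mid Z]$; in particular $F_0$ is one.

\begin{assumption}\label{ass:kernels}
The kernels $k_X$ and $k_Z$ have separable reproducing kernel Hilbert spaces and measurable feature
maps $\Phi_X$ and $\Phi_Z$, with $\norm{\Phi_X}\le\kappa_X$ and $\norm{\Phi_Z}\le\kappa_Z$ everywhere.
\end{assumption}

Let $\HH$ be the space of $k_X$ and let $\I:\HH\to L_2(X)$, $f\mapsto[f]$, be the embedding. Put
$\LX:=\I\I^*$ and $\C_X:=\I^*\I$. As in \cite{BV26}, $\LX$ is taken to be injective; otherwise
$L_2(X)$ is to be replaced by the closure of the range of $\I$. Let $(e_i)$ be an orthonormal
eigenbasis of $\LX$, with eigenvalues $\mu_1\ge\mu_2\ge\dots>0$. For $\gamma\ge0$ and
$F=\sum_ie_i\otimes y_i$ set
$$\norm{F}_\gamma^2:=\sum_i\mu_i^{-\gamma}\norm{y_i}^2 .$$
The interpolation space $[\HH]^\gamma$ consists of the functions, scalar or $\Y$-valued, for which this
is finite. The norms $\norm{\cdot}_{Z,\gamma}$ are built in the same way from $k_Z$. By the singular
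value decomposition, $\I$ maps $(\ker\I)^\perp$ isometrically onto $[\HH]^1$, and
\begin{equation}\label{eq:svd}
  \norm{[f]}_\gamma\le\norm{\C_X^{(1-\gamma)/2}f}\qquad(0\le\gamma\le1).
\end{equation}

The conditional mean embedding $M(z):=\E[\Phi_X(X)\mid Z=z]$ satisfies $\norm{M}_\infty\le\kappa_X$ and
$T[f]=\langle f,M(\cdot)\rangle$. Hence
$$\C_M:=\E[M(Z)\otimes M(Z)]=(T\I)^*T\I .$$

\begin{definition}\label{def:filter}
A family of Borel functions $g_\lambda$, with residuals $r_\lambda(u):=1-ug_\lambda(u)$, is a
\emph{filter} if, for some constant $\omega$ and all $\lambda$,
\begin{equation}\label{eq:filter}
  (u+\lambda)|g_\lambda(u)|\le\omega,\qquad (u+\lambda)|r_\lambda(u)|\le\omega\lambda
  \qquad(0\le u\le\kappa^2).
\end{equation}
Here $\kappa:=\max\{\kappa_Z,\kappa_X+A_Z\}$, with $A_Z$ from Assumption~\ref{ass:stage1} below.
\end{definition}
This covers the Tikhonov, Landweber and Showalter filters. It also covers spectral cut-off,
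$g_\lambda(u)=u^{-1}\mathbf 1\{u\ge\lambda\}$, which is not even continuous.

\paragraph{Stage 1}
From $m$ independent copies of $(X,Z)$ one computes an $\HH$-valued estimator $\hM$ of $M$. In
\cite{BV26} it is obtained by spectral regression of $\Phi_X(X)$ on $\Phi_Z(Z)$. Only its error
$\Delta:=\hM-M$ matters here.

\paragraph{Stage 2}
From $n$ further independent copies $(Z_i,Y_i)$ of $(Z,Y)$, independent of the first sample, one
computes
$$\widehat F_\lambda(x):=\Big(\frac1n\sum_{i=1}^n\hM(Z_i)\otimes Y_i\Big)\,g_\lambda(\hC)\,\Phi_X(x),
\qquad \hC:=\frac1n\sum_{i=1}^n\hM(Z_i)\otimes\hM(Z_i).$$

\section{KIV as an inverse problem with a perturbed operator}\label{sec:perturbed}
Define operators from $\HH$ to the Euclidean space $\R^n$ by
$$Sf:=n^{-1/2}\big(\langle f,M(Z_i)\rangle\big)_{i\le n},\qquad
  \hS f:=n^{-1/2}\big(\langle f,\hM(Z_i)\rangle\big)_{i\le n},\qquad D:=\hS-S,$$
and let $\mathbf y:=n^{-1/2}(Y_i)_{i\le n}$. Then $\hC=\hS^*\hS$, and as an element of $\HH\otimes\Y$
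the estimator is
$$\widehat F_\lambda=R\,\mathbf y,\qquad R:=g_\lambda(\hS^*\hS)\hS^*=\hS^*g_\lambda(\hS\hS^*).$$
It is thus the regularised solution of $Sf=\mathbf y$, computed with $\hS$ in place of $S$.

Let $Q$ be the orthogonal projection of $\HH$ onto $\ker\C_M=\ker T\I$, the unidentified directions,
and let $P:=\mathrm{Id}-Q$. Since $\E\norm{QM(Z)}^2=\tr(Q\C_MQ)=0$, we have $QS^*=0$ almost surely.
Therefore
\begin{equation}\label{eq:factor}
  QR=QD^*g_\lambda(\hS\hS^*)\qquad\text{almost surely.}
\end{equation}

\section{Selected solution}\label{sec:target}
Because $\ker\I\subseteq\ker T\I$, the formula $\Pi[f]:=[Pf]$ defines an operator on $[\HH]^1$. It is
the orthogonal projection of $[\HH]^1$ with kernel $\ker T\cap[\HH]^1$, and $T\Pi=T$.

\subsection{Well-specified setting}
If some solution $F$ lies in $[\HH]^1$, the target is $F^\dagger:=\Pi F$. This is the solution of
smallest $\norm{\cdot}_1$-norm, and $\Pi F^\dagger=F^\dagger$.

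\subsection{Misspecified setting}
If no solution lies in $[\HH]^1$, the target of \cite{BV26} is defined under the following condition.
\begin{assumption}\label{ass:ext}
The projection $\Pi$ has a bounded extension $\oPi$ to $L_2(X,\Y)$.
\end{assumption}
The target is then $F^\dagger:=\oPi F_0$. (It is shown in \cite{BV26} that, under the link condition,
every solution has the same image. We shall not need this.) By density, $\oPi^2=\oPi$ and $T\oPi=T$.
So in both settings $F^\dagger$ is a solution, and $\oPi F^\dagger=F^\dagger$ whenever
Assumption~\ref{ass:ext} holds.

\section{Convergence rates}\label{sec:rates}
The remaining assumptions are those of \cite[Theorem~1]{BV26}, except that its convexity requirements
are dropped or weakened. We write $p,\alpha,\beta$ for the exponents called $p_X,\alpha_X,\beta_X$
there.

\begin{assumption}\label{ass:stage1}
For some $\alpha_Z\in(0,1]$ and $A_Z>0$, we have $\norm{h}_\infty\le A_Z\norm{h}_{Z,\alpha_Z}$ for all
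scalar functions $h$.
\end{assumption}

\begin{assumption}\label{ass:stage2}
There are exponents $0<p\le\alpha\le1$ and $\beta>\alpha$, and constants $l,A_X,B_X,\sigma,L$, such
that:
\begin{enumerate}[itemsep=0pt]
\item $\mu_i\le l\,i^{-1/p}$ for all $i$;
\item $\norm{h}_\infty\le A_X\norm{h}_\alpha$ for all scalar functions $h$;
\item $\norm{F^\dagger}_\beta\le B_X$;
\item the noise $\eta:=Y-\E[F^\dagger(X)\mid Z]=Y-\E[Y\mid Z]$ satisfies
$\E[\norm{\eta}^k\mid Z]\le\frac12k!\,\sigma^2L^{k-2}$ for all integers $k\ge2$.
\end{enumerate}
\end{assumption}
Both embedding inequalities extend to Hilbert-valued functions with the same constants, as one sees by
testing against a countable dense set of unit vectors.

\begin{assumption}\label{ass:link}
There are constants $c_1,c_2>0$ and a continuous, strictly increasing function $\phi$ with $\phi(0)=0$
such that
\begin{align*}
  \norm{Tx}_{L_2}&\ge c_1\norm{\phi(\LX^2)^{1/2}x}_{L_2}
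     &&\text{for } x\in\LX^{1/2}\big((\ker T\LX^{1/2})^\perp\big),\\
  \norm{Tx}_{L_2}&\le c_2\norm{\phi(\LX^2)^{1/2}x}_{L_2}
     &&\text{for } x\in L_2(X).
\end{align*}
We put $\psi(u):=u\,\phi(u^2)$ for $0\le u\le\mu_1$.
\end{assumption}

\begin{assumption}\label{ass:mono}
The function $u\mapsto\psi(u)/u^{\beta-1}$ is nondecreasing on $(0,\mu_1]$.
\end{assumption}

Throughout, $\lambda$ lies in $(0,\lambda_0]$ with $\lambda_0:=\psi(\mu_1)$, which is the range where
$t:=\psi^{-1}(\lambda)$ is defined and positive. Let $a:=1$ if $T$ is injective and $a:=0$ otherwise.
For $\tau\ge1$ define
$$\N(\lambda):=\tr\big(\C_M(\C_M+\lambda)^{-1}\big),\qquad
  c_\lambda:=\ln\Big(2e\,\N(\lambda)\frac{\norm{\C_M}+\lambda}{\norm{\C_M}}\Big),\qquad
  \delta^2:=\norm{\Delta}_{L_2}^2+\frac\tau n\norm{\Delta}_{Z,\alpha_Z}^2 .$$
Fix any constant $K>0$, and let $\G$ be the event, determined by the first sample, that
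\begin{equation}\label{eq:G}
  n\ge8\tau c_\lambda\kappa_X^2\lambda^{-1},\qquad \delta^2\le K\lambda,\qquad
  \norm{\Delta}_{Z,\alpha_Z}\le1 .
\end{equation}

\begin{theorem}\label{th:main}
Suppose that Assumptions~\ref{ass:kernels}, \ref{ass:stage1}, \ref{ass:stage2} and~\ref{ass:link} hold,
together with Assumption~\ref{ass:ext} if $\beta<1$ and Assumption~\ref{ass:mono} if $\beta>1$. Let
$g_\lambda$ be a filter, $0\le\gamma\le\min\{1,\beta\}$ and $\tau\ge1$. With probability at least
$1-7e^{-\tau}-\PP(\G^c)$,
\begin{equation}\label{eq:main}
  \norm{[\widehat F_\lambda]-F^\dagger}_\gamma^2\ \lesssim\
  t^{\beta-\gamma}+\tau^2\,\frac{t^{1-\gamma-p}}{n\lambda}
  +\tau\,t^{a(1-\gamma)+(\beta-1)_-}\,\frac{\delta^2}{\lambda}.
\end{equation}
\end{theorem}

The hypotheses of \cite[Theorem~1]{BV26} differ from ours in three respects. There $\psi$ is convex.
If $\beta>1$, then $x\mapsto\psi(x^{1/(\beta-1)})$ is convex on $(0,\mu_1^{\beta-1}]$. Finally, the
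filter has qualification one, meaning that
$\lambda^{1-s}u^sg_\lambda(u)\le E\le1$ and $u^s|r_\lambda(u)|\le\omega_1\lambda^s$ for $s\in[0,1]$ and
$u\in[0,\kappa^2]$, and it satisfies
\begin{equation}\label{eq:lip}
  \norm{(B+\lambda)^{1/2}[g_\lambda(B)-g_\lambda(B')](B'+\lambda)}\le c_g\lambda^{-1/2}\norm{B-B'}
  \qquad(0\preceq B,B'\preceq\kappa^2).
\end{equation}

\begin{corollary}[Theorem~1 of \cite{BV26}]\label{cor:BV}
Assume the hypotheses of \cite{BV26} just described. Fix any $J>0$, let $\tau\ge\ln16$, and let
$\G_J$ be the event that
$$n\ge\frac{8\tau c_\lambda\kappa_X^2}{\lambda},\qquad
  \max\Big\{\norm{\Delta}_{L_2},\sqrt{\tfrac\tau n}\norm{\Delta}_{Z,\alpha_Z}\Big\}\le\frac{\lambda}{12J},
  \qquad \max\big\{\norm{\Delta}_{L_2},\norm{\Delta}_{Z,\alpha_Z}\big\}\le1 .$$
For $0\le\gamma\le\min\{1,\beta\}$, with probability at least $1-10e^{-\tau}-\PP(\G_J^c)$,
\begin{align*}
  \norm{[\widehat F_\lambda]-F^\dagger}_\gamma^2\lesssim\tau^2\bigg[&\,t^{\beta-\gamma}
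  +\frac{t^{1-\gamma-p}}{\lambda n}+\frac{t^{1-\gamma}}{\lambda^2n^2}\\
  &+\frac{t^{a(1-\gamma)}}{\lambda^2}
  \Big(t^{(\beta-1)_-}+\frac{t^{-p}}{\lambda n}+\frac1{(\lambda n)^2}\Big)
  \Big(\frac{\norm{\Delta}_{Z,\alpha_Z}^2}{n}+\norm{\Delta}_{L_2}^2\Big)\bigg].
\end{align*}
\end{corollary}

The proof of Theorem~\ref{th:main} uses two deterministic propositions, valid under its hypotheses.
Write
$$A:=\C_M+\lambda,\qquad \theta:=t^{(\beta-1)/2},\qquad \theta_0:=t^{(\beta-1)_-/2}.$$
Since $t\le\mu_1$, we have $1+\theta\lesssim\theta_0$ and $1\lesssim t^{-p}$.

\begin{proposition}\label{prop:link}
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item If $\rho\ge0$ and $\psi(u)/u^\rho$ is nondecreasing on $(0,\mu_1]$, then
$\norm{\C_X^{\rho/2}PA^{-1/2}}^2\lesssim t^\rho/\lambda$.
\item For every $f$ in $\HH$ or $\HH\otimes\Y$,
$$\norm{[f]}_\gamma^2\lesssim\frac{t^{1-\gamma}}{\lambda}\norm{A^{1/2}f}^2+(1-a)\norm{Qf}^2 .$$
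\item $\N(\lambda)\lesssim t^{-p}$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:approx}
There is a deterministic $f_*\in\HH\otimes\Y$ with $Qf_*=0$ such that, with $b:=T(F^\dagger-[f_*])$,
$$\norm{F^\dagger-[f_*]}_\gamma^2\lesssim t^{\beta-\gamma},\quad
  \norm{f_*}\lesssim\theta_0,\quad
  \norm{A^{-1/2}f_*}\lesssim\frac{\theta}{\sqrt\lambda},\quad
  \norm{b}_{L_2}\lesssim\sqrt\lambda\,\theta,\quad
  \norm{b}_\infty\lesssim1 .$$
\end{proposition}

The following example shows the effect of replacing $\lambda^{-2}$ by $\lambda^{-1}$.

\begin{example}[Polynomial link: $\phi(u^2)=u^q$, $q>0$]
Let $T$ be injective and $1-p<\beta<1$, and choose $t=n^{-1/(\beta+p+q)}$, so that
$\lambda=t^{1+q}$. Suppose that $\norm{\Delta}_{Z,\alpha_Z}=o_\PP(1)$ and
$\norm{\Delta}_{L_2}^2+n^{-1}\norm{\Delta}_{Z,\alpha_Z}^2=O_\PP(n^{-\nu})$ with
$\nu>(1+q)/(\beta+p+q)$. Then $n\lambda$ grows polynomially, $c_\lambda=O(\ln n)$ and
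$\delta^2/\lambda=o_\PP(1)$ for each fixed $\tau$. Hence $\PP(\G)\to1$ and
$$\norm{[\widehat F_\lambda]-F^\dagger}_\gamma^2=O_\PP\big(n^{-(\beta-\gamma)/(\beta+p+q)}\big).$$
In \cite[Example~1]{BV26} the same rate is obtained for $\nu$ above twice this threshold.
\end{example}

\section{Conclusion}\label{sec:concl}
The error of kernel instrumental regression can be read off from one identity, equation
\eqref{eq:identity} below. The well-specified and misspecified settings differ only in the choice of
$f_*$. Lack of identification costs one further estimate, based on \eqref{eq:factor}, and the outcome
space enters only through a Bernstein inequality for the noise. We do not know whether the first-stage
term in \eqref{eq:main} is optimal; deciding this would require lower bounds that involve both sample
sizes.

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:link}}
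We first express the link condition in $\HH$. In the polar decomposition $\I=\LX^{1/2}W$, the map $W$
is unitary from $(\ker\I)^\perp$ onto $L_2(X)$, and it carries $(\ker T\I)^\perp$ onto
$(\ker T\LX^{1/2})^\perp$. So the lower link inequality applies to $x=[Pf]$ for every $f$. Since
$\I^*\phi(\LX^2)\I=\psi(\C_X)$, Assumption~\ref{ass:link} gives
\begin{equation}\label{eq:link}
  c_1^2\,P\psi(\C_X)P\ \preceq\ \C_M\ \preceq\ c_2^2\,\psi(\C_X).
\end{equation}

(i) For $u\le t$ we have $u^\rho\le t^\rho$, and for $u>t$ we have
$(u/t)^\rho\le\psi(u)/\psi(t)$. Hence
$$u^\rho\le t^\rho\big(1+\psi(u)/\lambda\big)\qquad(0\le u\le\mu_1).$$
Applying this to $\C_X$ and using \eqref{eq:link},
$$\norm{\C_X^{\rho/2}Pf}^2\le t^\rho\Big(\norm{f}^2+\frac{\langle f,\C_Mf\rangle}{c_1^2\lambda}\Big)
  \lesssim\frac{t^\rho}{\lambda}\norm{A^{1/2}f}^2 .$$

(ii) Write $f=Pf+Qf$. For $Pf$, use \eqref{eq:svd} and (i) with $\rho=1-\gamma$, which is allowed
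because $\psi(u)/u^{1-\gamma}=u^\gamma\phi(u^2)$. For $Qf$, \eqref{eq:svd} gives
$\norm{[Qf]}_\gamma\lesssim\norm{Qf}$. If $T$ is injective then $[Qf]=0$, since $T[Qf]=0$.

(iii) By \eqref{eq:link} and the min--max principle, the $i$-th eigenvalue of $\C_M$ is at most
$c_2^2\psi(\mu_i)$. Also $\psi(u)/\lambda\le u/t$ for $u\le t$. Thus
$\N(\lambda)\lesssim\sum_i\min\{1,\mu_i/t\}$. If $p=1$, this sum is at most
$\tr(\C_X)/t\le\kappa_X^2/t$. If $p<1$, it is at most
$\int_0^\infty\min\{1,lx^{-1/p}/t\}\,dx=(l/t)^p/(1-p)$. \qed

\subsection{Proof of Proposition~\ref{prop:approx}}
\emph{Case $\beta\ge1$.} The problem is well-specified, so $\Pi F^\dagger=F^\dagger$. Let $f_*$ be the
representative of $F^\dagger$ orthogonal to $\ker\I$. Then $Pf_*=f_*$, $b=0$, and
$f_*=\C_X^{(\beta-1)/2}v$ with $\norm{v}\le B_X$. Only the third bound needs an argument. By the
adjoint of Proposition~\ref{prop:link}(i) with $\rho=\beta-1$,
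$$\norm{A^{-1/2}f_*}=\norm{A^{-1/2}P\C_X^{(\beta-1)/2}v}\lesssim\theta/\sqrt\lambda .$$

\emph{Case $\beta<1$.} Split $F^\dagger=F'+F''$, where $F'$ collects the components along the $e_i$
with $\mu_i>t$. Comparing coefficients, and using $\phi(t^2)=\lambda/t$ in the third inequality,
$$\norm{F'}_1\le B_X\theta,\qquad
  \norm{F''}_\gamma\le B_Xt^{(\beta-\gamma)/2},\qquad
  \norm{\phi(\LX^2)^{1/2}F''}_{L_2}\le B_X\sqrt\lambda\,\theta,\qquad
  \norm{F''}_\alpha\le\norm{F^\dagger}_\alpha\lesssim1 .$$
Write $F'=[f']$ with $\norm{f'}=\norm{F'}_1$, and set $f_*:=Pf'$. Then
$\norm{f_*}\le B_X\theta=B_X\theta_0$, which gives the second and third bounds. Moreover
$$F^\dagger-[f_*]=\oPi F^\dagger-\oPi F'=\oPi F'',\qquad\text{so}\qquad b=TF''.$$
The upper link inequality now bounds $\norm{b}_{L_2}$, and
$\norm{b}_\infty\le\norm{F''}_\infty\le A_X\norm{F''}_\alpha\lesssim1$.

For the first bound it remains to see that $\oPi$ is bounded on $[\HH]^\gamma$. For $\gamma=0$ this is
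Assumption~\ref{ass:ext}. For $0<\gamma<1$ it is the usual interpolation argument. If
$F=\sum_ie_i\otimes y_i$ and $s>0$, then
$$k_s(F):=\inf_{G\in[\HH]^1}\big\{\norm{F-G}_0^2+s\norm{G}_1^2\big\}=\sum_i\frac{s\norm{y_i}^2}{s+\mu_i},
\qquad \int_0^\infty\frac{k_s(F)}{s^{1+\gamma}}\,ds=\frac{\pi}{\sin\pi\gamma}\norm{F}_\gamma^2 .$$
Since $\Pi$ is a contraction of $[\HH]^1$, we have
$k_s(\oPi F)\le\max\{1,\norm{\oPi}^2\}\,k_s(F)$, and it suffices to integrate. \qed

\subsection{Proof of Theorem~\ref{th:main}}
Condition on a first sample for which $\G$ occurs. Then $\hM$ and $\delta$ are fixed, and the pairs
$(Z_i,Y_i)$ are still i.i.d. By \eqref{eq:G} we have $\norm{\hM}_\infty\le\kappa_X+A_Z\le\kappa$, so
almost surely \eqref{eq:filter} holds on the spectra of $\hS^*\hS$ and $\hS\hS^*$. As $c_\lambda\ge1$,
we also have
\begin{equation}\label{eq:small}
  \tau/n\lesssim\lambda\qquad\text{and}\qquad\delta^2\lesssim\lambda .
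\end{equation}

\subsubsection{The design}
Let $\mathbf b:=n^{-1/2}(b(Z_i))_{i\le n}$. Apply Lemma~\ref{lem:cov}, and apply Lemma~\ref{lem:emp} to
the three functions $\Delta$, $b$ and $A^{-1/2}\hM$. For the last one, note that
$\norm{A^{-1/2}\hM}_{L_2}^2\le2\N(\lambda)+2\delta^2/\lambda\lesssim t^{-p}$ and
$\frac\tau n\norm{A^{-1/2}\hM}_\infty^2\le\frac{\tau\kappa^2}{n\lambda}\lesssim1$. With probability at
least $1-5e^{-\tau}$ we obtain
\begin{equation}\label{eq:design}
  A\preceq3(S^*S+\lambda),\quad \norm{D}_{\HS}\lesssim\delta,\quad
  \norm{\mathbf b}\lesssim\sqrt\lambda\,\theta+\sqrt{\tau/n},\quad
  \norm{A^{-1/2}\hS^*}_{\HS}\lesssim t^{-p/2}.
\end{equation}
From now on, condition also on $Z_1,\dots,Z_n$ satisfying \eqref{eq:design}.

Put $\hA:=\hC+\lambda$. Since $S^*S\preceq2\hC+2\norm{D}^2$ and $\norm{D}^2\lesssim\lambda$, we have
$\norm{A^{1/2}\hA^{-1/2}}\lesssim1$. By \eqref{eq:filter}, the operators
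$\hA^{1/2}g_\lambda(\hC)\hA^{1/2}$, $\hA^{1/2}R$ and $\lambda^{-1}\hA^{1/2}r_\lambda(\hC)\hA^{1/2}$
have norm at most $\omega$. We may therefore replace $\hA$ by $A$ in each of them at the price of a
constant. As $A^{1/2}R=A^{1/2}g_\lambda(\hC)A^{1/2}\cdot A^{-1/2}\hS^*$, this yields
\begin{equation}\label{eq:AR}
  \norm{A^{1/2}R}\lesssim1,\qquad \norm{A^{1/2}R}_{\HS}\lesssim t^{-p/2},\qquad
  \norm{A^{1/2}r_\lambda(\hC)A^{1/2}}\lesssim\lambda .
\end{equation}
Again by \eqref{eq:filter}, $\norm{g_\lambda(\hS\hS^*)}\le\omega/\lambda$ and
$\norm{g_\lambda(\hS\hS^*)\hS}\le\omega/\sqrt\lambda$. So \eqref{eq:factor} gives
\begin{equation}\label{eq:QR}
  \norm{QR}_{\HS}\lesssim\delta/\lambda,\qquad \norm{QR\hS}\lesssim\delta/\sqrt\lambda .
\end{equation}

\subsubsection{Bias and stage 1 error}
Let $\eta_i:=Y_i-\E[Y_i\mid Z_i]$ and $\boldsymbol\eta:=n^{-1/2}(\eta_i)_{i\le n}$. Since $F^\dagger$
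is a solution, $\E[Y\mid Z]=T[f_*]+b$. Hence
$$\mathbf y=Sf_*+\mathbf b+\boldsymbol\eta=\hS f_*+\mathbf w+\boldsymbol\eta,\qquad
  \mathbf w:=\mathbf b-Df_* .$$
Applying $R$, we get
\begin{equation}\label{eq:identity}
  \widehat F_\lambda-f_*=z+R\boldsymbol\eta,\qquad
  z:=R(\hS f_*+\mathbf w)-f_*=R\mathbf w-r_\lambda(\hC)f_* .
\end{equation}
By \eqref{eq:design}, Proposition~\ref{prop:approx} and \eqref{eq:small},
$$\norm{\mathbf w}\lesssim\sqrt\lambda\,\theta+\sqrt{\tau/n}+\delta\theta_0\lesssim\sqrt\lambda\,\theta_0 .$$
Use the second expression for $z$ with \eqref{eq:AR}, and the first with \eqref{eq:QR} and $Qf_*=0$:
\begin{align*}
  \norm{A^{1/2}z}&\lesssim\norm{\mathbf w}+\lambda\norm{A^{-1/2}f_*}
     \lesssim\sqrt\lambda\,\theta+\sqrt{\tau/n}+\delta\theta_0,\\
  \norm{Qz}&\le\norm{QR\hS}\,\norm{f_*}+\norm{QR}\,\norm{\mathbf w}
     \lesssim\delta\theta_0/\sqrt\lambda .
\end{align*}
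Since $t^{1-\gamma}+1-a\lesssim t^{a(1-\gamma)}$, Proposition~\ref{prop:link}(ii) turns these into
\begin{equation}\label{eq:bias}
  \norm{[z]}_\gamma^2\lesssim t^{\beta-\gamma}+\tau\,\frac{t^{1-\gamma}}{n\lambda}
  +t^{a(1-\gamma)}\,\theta_0^2\,\frac{\delta^2}{\lambda}.
\end{equation}

\subsubsection{Noise}
We have $[R\boldsymbol\eta]=\sum_iv_i\otimes\eta_i$, where $v_i:=n^{-1/2}[R\mathbf e_i]$ and
$(\mathbf e_i)$ is the canonical basis of $\R^n$. Apply Proposition~\ref{prop:link}(ii) to each
$R\mathbf e_i$ and sum. By \eqref{eq:AR} and \eqref{eq:QR},
$$V^2:=\sum_i\norm{v_i}_\gamma^2\lesssim\frac{t^{1-\gamma-p}}{n\lambda}+(1-a)\frac{\delta^2}{n\lambda^2}.$$
Under our conditioning the $v_i$ are fixed, and the $\eta_i$ are independent and centred. Moreover
$$\sum_i\E\norm{v_i\otimes\eta_i}_\gamma^k\le\tfrac12k!\,\sigma^2L^{k-2}\sum_i\norm{v_i}_\gamma^k
  \le\tfrac12k!\,(\sigma V)^2(LV)^{k-2}\qquad(k\ge2).$$
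So Lemma~\ref{lem:bern}(a) and \eqref{eq:small} show that, with conditional probability at least
$1-2e^{-\tau}$,
\begin{equation}\label{eq:noise}
  \norm{[R\boldsymbol\eta]}_\gamma^2\lesssim\tau^2V^2
  \lesssim\tau^2\,\frac{t^{1-\gamma-p}}{n\lambda}+(1-a)\,\tau\,\frac{\delta^2}{\lambda}.
\end{equation}

\subsubsection{Probability of the bound}
Add \eqref{eq:bias}, \eqref{eq:noise} and the bound
$\norm{F^\dagger-[f_*]}_\gamma^2\lesssim t^{\beta-\gamma}$. Since $1\lesssim t^{-p}$ and
$1\lesssim\theta_0$, the result is \eqref{eq:main}. For each first sample in $\G$, the argument fails
with probability at most $5e^{-\tau}+2e^{-\tau}$. Integrating over the first sample completes the
proof. \qed

\subsection{Proof of Corollary~\ref{cor:BV}}
If $x\mapsto\psi(x^{1/(\beta-1)})$ is convex then, as it vanishes at $0$, its ratio to $x$ is
nondecreasing. This is Assumption~\ref{ass:mono}. A nonnegative filter of qualification one satisfies
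\eqref{eq:filter} with $\omega=2\max\{1,\omega_1\}$.\footnote{The definition in \cite{BV26} does not
literally exclude negative values of $g_\lambda$. In that case \eqref{eq:filter} still holds. Indeed
$u|g_\lambda(u)|\le1+\omega_1$, and \eqref{eq:lip} for the scalars $B=u$, $B'=\kappa^2$ gives
$\lambda|g_\lambda(u)|\le c_g+\lambda_0(1+\omega_1)/\kappa^2$.}
On $\G_J$ we have $\delta^2\le\lambda^2/(72J^2)$, so $\G_J\subseteq\G$ for $K=\lambda_0/(72J^2)$.
Finally,
$$\tau\,\frac{\delta^2}{\lambda}\le\lambda_0\,\frac{\tau^2}{\lambda^2}
  \Big(\frac{\norm{\Delta}_{Z,\alpha_Z}^2}{n}+\norm{\Delta}_{L_2}^2\Big),$$
so each term of \eqref{eq:main} is bounded by a constant times a term of the claimed bound. \qed

\subsection{Concentration inequalities}
The next lemma collects the two results that we quote. Part (a) is from \cite{PS86}; see also
\cite[Theorem~3.3.4]{Yur95}. Part (b) is \cite[Theorem~27]{FS20}, a form of the inequality of
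\cite{Min17}.

\begin{lemma}[Bernstein inequalities]\label{lem:bern}
Let $\tau\ge1$. Each of the following bounds holds with probability at least $1-2e^{-\tau}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\xi_1,\dots,\xi_n$ are independent centred random elements of a Hilbert space with
$\sum_i\E\norm{\xi_i}^k\le\frac12k!\,\Sigma^2\Lambda^{k-2}$ for all integers $k\ge2$, then
$\norm{\sum_i\xi_i}\le\Sigma\sqrt{2\tau}+2\Lambda\tau$.
\item Let $\xi_1,\dots,\xi_n$ be i.i.d.\ self-adjoint Hilbert--Schmidt operators with
$\norm{\xi_1}\le B$ and $\E\xi_1^2\preceq\Gamma$, where $\Gamma$ is of trace class. With
$\ell:=\ln(2e\tr\Gamma/\norm{\Gamma})$,
$$\Big\lVert\frac1n\sum_i\xi_i-\E\xi_1\Big\rVert
  \le\frac{4\tau B\ell}{3n}+\sqrt{\frac{2\tau\norm{\Gamma}\ell}{n}} .$$
\end{enumerate}
\end{lemma}

The following consequence is standard; the computation is that of \cite{FS20}.

\begin{lemma}\label{lem:cov}
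If $n\ge8\tau c_\lambda\kappa_X^2/\lambda$, then $A\preceq3(S^*S+\lambda)$ with probability at least
$1-2e^{-\tau}$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:bern}(b) to $\xi_i=A^{-1/2}M(Z_i)\otimes A^{-1/2}M(Z_i)$, with
$B=\kappa_X^2/\lambda$ and $\Gamma=B\,\C_MA^{-1}$. Here $\norm{\Gamma}\le B$ and $\ell=c_\lambda$, so
$\norm{A^{-1/2}(\C_M-S^*S)A^{-1/2}}\le\frac16+\frac12$. Hence $A-(S^*S+\lambda)\preceq\frac23A$.
\end{proof}

\begin{lemma}\label{lem:emp}
If $h$ is an essentially bounded Hilbert-valued function, then with probability at least $1-e^{-\tau}$,
$$\frac1n\sum_{i=1}^n\norm{h(Z_i)}^2\le2\norm{h}_{L_2}^2+\frac\tau n\norm{h}_\infty^2 .$$
\end{lemma}
\begin{proof}
By scaling we may assume that $\zeta_i:=\norm{h(Z_i)}^2\in[0,1]$ and $\norm{h}_\infty=1$. Then
$\E e^{\zeta_i}\le1+2\E\zeta_i\le e^{2\E\zeta_i}$, and Markov's inequality gives
$\PP\big(\sum_i\zeta_i>2n\E\zeta_1+\tau\big)\le e^{-\tau}$.
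\end{proof}

\end{document}
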